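\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{tabularx}
\usepackage{ytableau}
\usepackage{parskip}
\ytableausetup{centertableaux,boxsize=1.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\hn}{H_n(0)}
\newcommand{\rdI}{\mathcal{R}\mathfrak{S}^*}
\newcommand{\Va}{\mathcal{V}_\alpha}
\newcommand{\Wa}{\mathcal{W}_\alpha}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\SIT}{SIT}
\DeclareMathOperator{\SET}{SET}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\chr}{ch}
\DeclareMathOperator{\inv}{inv}

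\title[Row-strict 0-Hecke modules: a short proof]{A short proof of indecomposability for the row-strict dual immaculate 0-Hecke modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Niese, Sundaram, van Willigenburg, Vega and Wang that each row-strict dual immaculate function is the characteristic of a cyclic, indecomposable 0-Hecke module on standard immaculate tableaux. Indecomposability comes from one induction: the eigenvalues of a common eigenvector of the generators dictate, entry by entry, every tableau that occurs in it. It follows that every nonzero submodule contains the row superstandard tableau. This argument works over any field, and uses no cyclic generator, endomorphism, duality or projective module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

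Schur functions are the characteristics of the irreducible representations of the symmetric groups. For their quasisymmetric analogues, one looks instead for modules over the 0-Hecke algebra $\hn$, and asks whether these are indecomposable. This has been done for the dual immaculate functions \cite{BBSSZ}, the quasisymmetric Schur functions \cite{TvW}, the extended Schur functions \cite{S2020} and the Young row-strict quasisymmetric Schur functions \cite{BS2022}.

Niese, Sundaram, van Willigenburg, Vega and Wang added to this list the row-strict dual immaculate functions $\rdI_\alpha$ \cite{NSvWVW1,NSvWVW2}. The main theorem of \cite{NSvWVW2}, stated below as Theorem~\ref{thm:main}, provides a cyclic, indecomposable module $\Va$ with characteristic $\rdI_\alpha$. Its proof checks the braid relation by cases, obtains the cyclic generator from a straightening algorithm, and then uses seven lemmas to control the image of that generator under an idempotent endomorphism.

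More conceptual approaches have since become available. Searles \cite{S2022} obtains the action from his general construction of diagram modules. Bardwell and Searles \cite{BS2025} treat $\Va$ as a weak Bruhat interval module in the sense of Jung, Kim, Lee and Oh \cite{JKLO}. Their indecomposability criterion rests on Norton's description of the projective indecomposable modules \cite{Norton} and on Fayers' theorem that $\hn$ is a Frobenius algebra \cite{Fayers}. The shortest earlier route that we know uses the twists studied in \cite{Fayers,JKLO,BS2025}: one identifies $\Va$ with a twisted dual of the dual immaculate module $\Wa$, and appeals to the theorem of Berg, Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ} that $\Wa$ is indecomposable.

Our contribution is to replace each of these indecomposability arguments by Lemma~\ref{lem:eigen}, which finds all common eigenvectors of the generators directly from the definition of the action. In any tableau occurring in such a vector, eigenvalue $0$ for $\pi_i$ forces $i+1$ into the row of $i$, and eigenvalue $1$ forces it into the next row up. Hence only the row superstandard tableau can occur, and $\Va$ has exactly one simple submodule. This last fact also follows from \cite{BS2025}, or by duality from the projective cover of $\Wa$ found in \cite{CKNO}; what we offer is the proof. The other parts of the theorem take a paragraph or two each. The only outside result used is the Jordan--H\"older theorem.

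Several ingredients are borrowed. The encoding of tableaux by $\Y$-words is from \cite{BBSSZ}, and our induction is close in spirit to \cite[Lemma~3.11]{BBSSZ}, which treats a single tableau fixed by a prescribed set of generators. Up to signs and conventions, our operators on words are those of the $q=0$ Hecke action on tensor space \cite{KT}. Computing a characteristic by a filtration is the usual method of \cite{BBSSZ,TvW,NSvWVW2}, and the cyclic generator was found in \cite{NSvWVW2}.

Section~\ref{sec:background} gives the definitions and states the theorem. We construct the action in Section~\ref{sec:action}, compute its characteristic in Section~\ref{sec:char}, and prove cyclicity and indecomposability in Section~\ref{sec:structure}. Section~\ref{sec:further}, which is not needed for the proof, recovers two more results of \cite{NSvWVW2} and compares the methods in Table~\ref{table:compare}.

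\section{Background}\label{sec:background}

Throughout, $\K$ is any field and $\alpha=(\alpha_1,\ldots,\alpha_\ell)\vDash n$ is a composition of $n\ge1$. Its diagram has $\alpha_r$ left-justified cells in row $r$, with row $1$ at the bottom. The map
\[\alpha\mapsto\set(\alpha)=\{\alpha_1,\ \alpha_1+\alpha_2,\ \ldots,\ \alpha_1+\cdots+\alpha_{\ell-1}\}\]
is a bijection from compositions of $n$ to subsets of $\{1,\ldots,n-1\}$, with inverse denoted $\comp$. For $\beta\vDash n$, the \emph{fundamental quasisymmetric function} $F_\beta$ is the sum of $x_{k_1}\cdots x_{k_n}$ over all positive integers $k_1\le\cdots\le k_n$ with $k_i<k_{i+1}$ for $i\in\set(\beta)$.

The \emph{0-Hecke algebra} $\hn$ is generated over $\K$ by $\pi_1,\ldots,\pi_{n-1}$, subject to
\[\pi_i^2=\pi_i,\qquad \pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1},\qquad \pi_i\pi_j=\pi_j\pi_i\quad(|i-j|\ge2).\]
For $\beta\vDash n$, let $L_\beta$ be the one-dimensional module on which $\pi_i$ acts as $0$ if $i\in\set(\beta)$ and as $1$ otherwise. A module $M$ with composition factors $L_{\beta^1},\ldots,L_{\beta^m}$ has \emph{quasisymmetric characteristic} $\chr(M)=F_{\beta^1}+\cdots+F_{\beta^m}$ \cite{DKLT,KT}.

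\begin{definition}\cite{NSvWVW1,NSvWVW2}
A \emph{row-strict immaculate tableau} of shape $\alpha$ is a filling $U$ of the diagram with positive integers, in which each row increases strictly to the right and the first column increases weakly upwards. Let $x^U$ be the product of the $x_k$ over the entries $k$ of $U$, with multiplicity. The \emph{row-strict dual immaculate function} is $\rdI_\alpha=\sum_U x^U$, summed over all such $U$. Those $U$ with entries $1,\ldots,n$, each used once, form the set $\SIT(\alpha)$ of \emph{standard immaculate tableaux}.
\end{definition}

For $T\in\SIT(\alpha)$, let $\Des(T)$ be the set of $i$ such that $i+1$ is in a row weakly below that of $i$, and let $s_i(T)$ be $T$ with $i$ and $i+1$ exchanged. Let $\Va$ be the $\K$-vector space with basis $\SIT(\alpha)$, equipped with the linear operators
\begin{equation}\label{eqn:tableau-action}
\pi_i(T)=\begin{cases}
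T,& i\notin\Des(T),\\
s_i(T),& i\in\Des(T)\text{ and }s_i(T)\in\SIT(\alpha),\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

\begin{definition}\cite{NSvWVW2}
The tableau $S^0_\alpha\in\SIT(\alpha)$ has first column $1,\ldots,\ell$, and its other cells receive $\ell+1,\ldots,n$ row by row from the top down. The \emph{row superstandard} tableau $S^{row}_\alpha\in\SIT(\alpha)$ receives $1,\ldots,n$ row by row from the bottom up. In both, rows are filled from left to right.
\end{definition}

The result to be proved is the following.

\begin{theorem}\label{thm:main}\cite[Theorems 4.6, 5.5, 6.8 and 6.15]{NSvWVW2}
The operators \eqref{eqn:tableau-action} make $\Va$ an $\hn$-module with $\chr(\Va)=\rdI_\alpha$. This module is generated by $S^0_\alpha$, and it is indecomposable.
\end{theorem}

Its four assertions are Theorems~\ref{thm:action}, \ref{thm:char}, \ref{thm:cyclic} and~\ref{thm:indecomp} below.

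\section{The 0-Hecke algebra action on words}\label{sec:action}

A filling of the diagram by $1,\ldots,n$ with increasing rows is determined by the word $w=w_1\cdots w_n$, where $w_j$ is the row containing $j$. The words that arise are those of \emph{content} $\alpha$, meaning that each letter $r$ occurs $\alpha_r$ times. The first column increases exactly when the first occurrences of $1,2,\ldots,\ell$ come in that order, or equivalently when
\begin{equation}\label{eqn:growth}
w_1=1\quad\text{and}\quad w_{i+1}\le 1+\max(w_1,\ldots,w_i)\ \text{ for }1\le i<n.
\end{equation}
As in \cite{BBSSZ}, we call these \emph{$\Y$-words}. From now on we identify $\SIT(\alpha)$ with the set of $\Y$-words of content $\alpha$. Then $\Des(w)=\{i:w_i\ge w_{i+1}\}$ and, with exponents denoting repetition,
\[S^0_\alpha=1\,2\cdots\ell\;\,\ell^{\alpha_\ell-1}\cdots2^{\alpha_2-1}1^{\alpha_1-1},
\qquad S^{row}_\alpha=1^{\alpha_1}2^{\alpha_2}\cdots\ell^{\alpha_\ell}.\]

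\begin{example}
For $\alpha=(2,2,3)$,
\[S^0_\alpha=\ytableaushort{345,26,17}=1233321,\qquad
S^{row}_\alpha=\ytableaushort{567,34,12}=1122333.\]
\end{example}

Write $s_iw$ for the word $w$ with its letters in positions $i$ and $i+1$ exchanged. Call position $j$ a \emph{repeat} if the letter $w_j$ also occurs earlier in $w$.

\begin{lemma}\label{lem:repeat}
Let $w$ be a $\Y$-word and $1\le i<n$.
\begin{enumerate}
\item If $w_i\ge w_{i+1}$, then position $i+1$ is a repeat.
\item If position $i$ or position $i+1$ is a repeat, then $s_iw$ is a $\Y$-word.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), all of $1,\ldots,w_i$ have appeared by position $i$. For (2), the exchange leaves the order of first occurrences unchanged.
\end{proof}

Exchanging the entries $i$ and $i+1$ of a tableau keeps its rows increasing exactly when these entries are in different rows, and the new word is then $s_iw$. By Lemma~\ref{lem:repeat}, Equation~\eqref{eqn:tableau-action} therefore reads
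\begin{equation}\label{eqn:word-action}
\pi_i(w)=\begin{cases}
w,& w_i<w_{i+1},\\
0,& w_i=w_{i+1},\\
s_iw,& w_i>w_{i+1}.
\end{cases}
\end{equation}
That is, $\pi_i$ sorts two adjacent letters into strictly increasing order, and gives $0$ if this is impossible.

\begin{theorem}\label{thm:action}
The operators $\pi_i$ make $\Va$ an $\hn$-module.
\end{theorem}

\begin{proof}
Only the braid relation is not immediate from \eqref{eqn:word-action}. Apply $\pi_i\pi_{i+1}\pi_i$ to a word, and consider the letters in positions $i,i+1,i+2$. If they are distinct, no step gives $0$. If no step gives $0$, the first two steps leave in position $i+2$ a letter strictly larger than the other two, and the third step puts those two in strictly increasing order. So the product sorts the three letters when they are distinct, and gives $0$ otherwise. The same holds for $\pi_{i+1}\pi_i\pi_{i+1}$, whose first two steps leave a strictly smallest letter in position $i$.
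\end{proof}

\section{A total order and the characteristic of $\Va$}\label{sec:char}

\begin{theorem}\label{thm:char}
The composition factors of $\Va$ are the modules $L_{\comp(\Des(w))}$, one for each $w\in\SIT(\alpha)$, and $\chr(\Va)=\rdI_\alpha$.
\end{theorem}

\begin{proof}
Order $\SIT(\alpha)$ lexicographically. By \eqref{eqn:word-action}, $\pi_i$ fixes $w$ if $i\notin\Des(w)$, and otherwise sends $w$ to $0$ or to a smaller word. Hence the spans of the initial segments of this order form a composition series with the stated factors.

It remains to see that $\rdI_\alpha=\sum_{w\in\SIT(\alpha)}F_{\comp(\Des(w))}$. This identity is from \cite{NSvWVW1}; we include the usual standardisation argument. Given a filling $U$ of shape $\alpha$ with strictly increasing rows, list the pairs (entry, row) of its cells in lexicographic order, as $(k_1,w_1)<\cdots<(k_n,w_n)$. This identifies such fillings with pairs consisting of a word $w$ of content $\alpha$ and a sequence $k_1\le\cdots\le k_n$ such that $k_i<k_{i+1}$ whenever $w_i\ge w_{i+1}$. If $c_r$ is the first entry in row $r$, then the first $r$ precedes the first $r+1$ in $w$ exactly when $c_r\le c_{r+1}$. So $U$ is row-strict immaculate exactly when $w$ is a $\Y$-word. Summing $x^U=x_{k_1}\cdots x_{k_n}$ gives the identity.
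\end{proof}

\section{Cyclicity and indecomposability of $\Va$}\label{sec:structure}

\begin{theorem}\label{thm:cyclic}
Every $w\in\SIT(\alpha)$ is obtained from $S^0_\alpha$ by a sequence of operators $\pi_i$. In particular, $S^0_\alpha$ generates $\Va$.
\end{theorem}

\begin{proof}
We use downward induction in lexicographic order. If some repeat $i<n$ has $w_i<w_{i+1}$, then $s_iw$ is a larger $\Y$-word by Lemma~\ref{lem:repeat}(2), and $w=\pi_i(s_iw)$. Otherwise every repeat $i<n$ has $w_i\ge w_{i+1}$, and so is followed by another repeat, by Lemma~\ref{lem:repeat}(1). Then $w$ consists of the first occurrences $1\,2\cdots\ell$ followed by a weakly decreasing word, so $w=S^0_\alpha$.
\end{proof}

The next theorem does not depend on Theorem~\ref{thm:cyclic}.

\begin{theorem}\label{thm:indecomp}
Every nonzero submodule of $\Va$ contains $S^{row}_\alpha$. Hence $\Va$ and all of its nonzero submodules are indecomposable.
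\end{theorem}

We need one lemma.

\begin{lemma}\label{lem:eigen}
Every common eigenvector $v\in\Va$ of $\pi_1,\ldots,\pi_{n-1}$ is a scalar multiple of $S^{row}_\alpha$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the nonempty set of words with nonzero coefficient in $v$. We show by induction on $i$ that all words in $\Sigma$ begin with the same $i$ letters $a_1\le\cdots\le a_i$. For $i=1$ this holds with $a_1=1$. Assume it for some $i<n$, and let $w\in\Sigma$. Since $\pi_i^2=\pi_i$, there are two cases.

\emph{Case 1: $\pi_i(v)=v$.} By \eqref{eqn:word-action}, every word occurring in $\pi_i(v)$ increases strictly from position $i$ to position $i+1$. Thus $w_{i+1}>a_i$, and \eqref{eqn:growth} forces $w_{i+1}=a_i+1$.

\emph{Case 2: $\pi_i(v)=0$.} Then $s_iw\in\Sigma$. Indeed, if $s_iw\ne w$, the nonzero term $\pi_i(w)$ must cancel in $\pi_i(v)$, and the only other word that can have this image is $s_iw$. Now $w_{i+1}$ is the $i$th letter of $s_iw$, so $w_{i+1}=a_i$.

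In both cases $w_{i+1}$ is independent of $w$ and is at least $a_i$, which completes the induction. So $\Sigma$ consists of a single weakly increasing word of content $\alpha$, namely $S^{row}_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indecomp}]
A nonzero submodule contains a simple submodule. The latter is one-dimensional by Theorem~\ref{thm:char} and the Jordan--H\"older theorem, so it is $\K S^{row}_\alpha$ by Lemma~\ref{lem:eigen}. Thus any two nonzero submodules have nonzero intersection, and their sum is not direct.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Submodules, endomorphisms and related actions}\label{sec:further}

Let $\SET(\alpha)$ be the set of tableaux in $\SIT(\alpha)$ all of whose columns increase upwards. Its span $\mathcal{Z}_\alpha$ is the row-strict extended Schur module, whose indecomposability receives a separate proof in \cite[Theorem~7.13]{NSvWVW2}. The proof of Theorem~\ref{thm:main} in that paper also shows that the endomorphisms of $\Va$ are scalars. Both facts follow quickly from Section~\ref{sec:structure}.

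\begin{proposition}
Let $\alpha\vDash n$.
\begin{enumerate}
\item $\mathcal{Z}_\alpha$ is an indecomposable submodule of $\Va$.
\item Every $\hn$-endomorphism of $\Va$ is a scalar.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $i+1$ is strictly below $i$ in $T\in\SET(\alpha)$, these entries share neither a row nor a column, so $s_i(T)\in\SET(\alpha)$. Hence $\mathcal{Z}_\alpha$ is a submodule. It contains $S^{row}_\alpha$, and Theorem~\ref{thm:indecomp} applies.

(2) Let $f$ be an endomorphism. By Lemma~\ref{lem:eigen}, $f(S^{row}_\alpha)$ is a multiple of $S^{row}_\alpha$, so after subtracting a scalar we may assume $f(S^{row}_\alpha)=0$. Suppose $f\ne0$. Its image contains $\K S^{row}_\alpha$, which is therefore a composition factor of $\Va/\K S^{row}_\alpha$. By Theorem~\ref{thm:char}, some $\Y$-word $w\ne S^{row}_\alpha$ has $w_i<w_{i+1}$ exactly for the $\ell-1$ values $i\in\set(\alpha)$. By Lemma~\ref{lem:repeat}(1), the first occurrences of $2,\ldots,\ell$ must be at the corresponding positions $i+1$. For each $r$, the first $\alpha_1+\cdots+\alpha_r$ letters of $w$ are then at most $r$. As $w$ has content $\alpha$, this gives $w=S^{row}_\alpha$, a contradiction.
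\end{proof}

\begin{remark}
It is not enough for Theorem~\ref{thm:indecomp} that every basis element can be sorted to $S^{row}_\alpha$. The module $\mathcal{A}_\alpha$ of \cite[Section~9]{NSvWVW2} is obtained by replacing the $0$ in \eqref{eqn:word-action} with $w$, and its indecomposability is left open there. Its generators preserve the sum of the coefficients and fix $S^{row}_\alpha$. So $\mathcal{A}_\alpha$ is the direct sum of $\K S^{row}_\alpha$ and the submodule of vectors with coefficient sum zero, and it is decomposable whenever $|\SIT(\alpha)|>1$.
\end{remark}

\begin{remark}\label{rem:dual}
In the dual immaculate module $\Wa$ of \cite{BBSSZ}, the $i$th generator $\pi_i'$ fixes a $\Y$-word $w$ if $w_i\ge w_{i+1}$. Otherwise it sends $w$ to $s_iw$, read as $0$ if this is not a $\Y$-word. The transpose of the matrix of $1-\pi_i'$ is the matrix of $\pi_i$ on $\Va$ in the basis $(-1)^{\inv(w)}w$, where $\inv$ counts inversions. This is the twisted duality of Section~\ref{sec:intro}. We have not used it, so Theorem~\ref{thm:indecomp} also gives an independent proof that $\Wa$ is indecomposable.
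\end{remark}

\begin{table}[htbp]
\caption{What each proof of indecomposability uses, once $\Va$ and its composition factors are known}\label{table:compare}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{|l|X|}
\hline
Proof & Ingredients\\ \hline\hline
Original \cite{NSvWVW2} & Cyclicity of $\Va$; the rank function of a poset on $\SIT(\alpha)$; products of generators separating $S^0_\alpha$ from other tableaux; analysis of idempotent endomorphisms\\ \hline
Projectives \cite{BS2025} & Identification with a weak Bruhat interval module; Norton's projective indecomposable modules; self-injectivity of $\hn$\\ \hline
Duality with \cite{BBSSZ} & The module $\Wa$ and the twist of Remark~\ref{rem:dual}; cyclicity of $\Wa$; a generator separating $S^{row}_\alpha$ from each other tableau; analysis of idempotent endomorphisms\\ \hline
This paper & Lemma~\ref{lem:eigen}\\ \hline
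\end{tabularx}
\end{table}

\end{document}
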